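\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rmd}{\,\mathrm{d}}

\begin{document}

\title{Capacity Upper Bounds for the Gaussian Relay Channel via Two-Parameter Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Cover's symmetric Gaussian primitive relay channel with signal-to-noise ratio $S$ and relay rate $C_0$. As $C_0\to0$, the converse of Liu and \"Ozg\"ur is below the cutset bound by about $C_0^2$. The best bound known, due to Wu, Barnes and \"Ozg\"ur and recovered by El Gamal, Gohari and Nair, is below it by about $2(1+1/S)C_0^2$. We prove a closed-form bound that raises the constant $2$ to $(3+2\sqrt2)/2\approx2.914$. We also prove that the Wu--Barnes--\"Ozg\"ur bound is strictly larger than the capacity for every $S>0$ and every $C_0>0$. The proofs join the relay's observation to the destination's through a two-parameter family of Gaussian observations, and compare the estimation errors along different paths in this family.
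\end{abstract}

\section{Introduction}
In the primitive relay channel \cite{cover,kim}, a relay observes a noisy version $Z$ of the transmitted signal $X$ and describes it over a noiseless link of rate $C_0$ to a destination, which has its own observation $Y$. In Cover's formulation \cite{cover}, $Y$ and $Z$ are conditionally independent and identically distributed given $X$. This paper concerns the Gaussian instance, with signal-to-noise ratio (SNR) $S$. Without the relay the capacity is $C(0)=\frac12\ln(1+S)$, and the question is how much of the link rate can be turned into additional message rate.

The cutset bound \cite{CE} limits the gain $C(C_0)-C(0)$ to $C_0$. Zhang \cite{zhang} used the blowing-up lemma to show that the cutset bound can be loose for discrete channels, and Wu and \"Ozg\"ur \cite{WO} proved it loose in the Gaussian case by concentration of measure. Liu and \"Ozg\"ur \cite{LO} replaced concentration by reverse hypercontractivity and obtained
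\begin{align}
C(C_0)-C(0)\le\tfrac12\ln(1+2C_0)=C_0-C_0^2+O(C_0^3).
\label{e_LO}
\end{align}
A stronger bound was proved by Wu, Barnes and \"Ozg\"ur \cite[Theorem~1.2]{WBO} through a rearrangement inequality on the sphere. With its optimizations carried out, it reads
\begin{align}
C(C_0)-C(0)\le g^\star(C_0):=\frac12\ln\left(1+\frac{S(e^{2C_0}-1)}{(1+S)e^{2C_0}-1}\right)
=C_0-2\Big(1+\frac1S\Big)C_0^2+O(C_0^3).
\label{e_WBO}
\end{align}
Two quite different methods later arrived at the same function: the information constrained optimal transport of Bai, Wu and \"Ozg\"ur \cite{BWO}, and the strengthened cutset bound of El Gamal, Gohari and Nair \cite[Proposition~5]{EGN}, which builds on \cite{GN}. For discrete channels, see \cite{EGN,liu}. To our knowledge, \eqref{e_WBO} is the best published converse for the symmetric Gaussian channel.

In this paper we improve on \eqref{e_WBO} in two ways. First, we give a closed-form bound with the expansion
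\begin{align}
C(C_0)-C(0)\le C_0-\frac{3+2\sqrt2}{2}\Big(1+\frac1S\Big)C_0^2+O(C_0^3),
\label{e_intro}
\end{align}
so that \eqref{e_WBO} is already loose in its leading correction to the cutset bound. Second, we show that the inequality in \eqref{e_WBO} is strict for all $S>0$ and $C_0>0$.

The idea is to track the minimum mean-square error (MMSE) with which the destination can estimate the codeword. If this error is small, the relay has little left to reveal. If it is close to the largest value that the power constraint permits, then by symmetry the relay estimates the codeword just as poorly, and we show that this too limits what its message can reveal. The two statements come from two paths in one family of observations. Along both paths the same quantity is charged to the relay link, and adding the two inequalities eliminates the unknown MMSE.

The tools are known. We use the I--MMSE relation of Guo, Shamai and Verd\'u \cite{GSV} and F\"ollmer's drift \cite{follmer,lehec}. Observing part of $Z$ together with part of $Y$ is a continuous analogue of the identification of auxiliary variables from past and future outputs in \cite{GN,EGN}. The MMSE of a code as a function of the SNR has served in other converses, for example in \cite{BS}. What is new here is the use of the MMSE bound in Lemma~\ref{lem_path}(c) and the comparison of two nested paths.

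Section~\ref{sec_prob} states the problem, and Section~\ref{sec_pre} sets up the interpolation. Section~\ref{sec_main} contains the results, Section~\ref{sec_proof} the proofs, and Section~\ref{sec_dis} describes what is left unresolved.

\section{Problem Formulation}\label{sec_prob}
After scaling the noise to unit variance, the channel is as follows. Given the input $X^n\in\mathbb{R}^n$, the outputs $Y^n$ and $Z^n$ are independent, each with law $\mathcal{N}(X^n,\mathbf{I}_n)$. A code of blocklength $n$ and rate $R$ has three parts:
\begin{enumerate}
\item a list of $\lceil e^{nR}\rceil$ codewords, one of which is chosen uniformly as $X^n$, such that $\E|X^n|^2\le nS$;
\item a relay map, which produces $I=f_n(Z^n)\in\{1,\dots,\lceil e^{nC_0}\rceil\}$;
\item a decoder, which guesses the message from $(Y^n,I)$.
\end{enumerate}
The capacity $C(C_0)$ is the supremum of the rates $R$ at which the average error probability can be made to vanish as $n\to\infty$. Throughout, we write
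\begin{align}
h_1:=\frac1nH(I|X^n),\qquad h_2:=\frac1nH(I|Y^n).
\end{align}
As in \cite{WO,LO,WBO}, the starting point is the following standard reduction.

\begin{prop}\label{prop}
Along any sequence of codes of rate $R$ with vanishing error probability,
\begin{align}
R\le C(0)+h_2-h_1+o(1),\qquad h_2\le C_0+o(1).
\end{align}
\end{prop}
\begin{proof}
Fano's inequality and the Markov chain $I-X^n-Y^n$ give
\begin{align}
nR\le I(X^n;Y^n,I)+o(n)=I(X^n;Y^n)+H(I|Y^n)-H(I|X^n)+o(n).
\end{align}
The power constraint gives $I(X^n;Y^n)\le nC(0)$, and $H(I|Y^n)\le\ln\lceil e^{nC_0}\rceil$.
\end{proof}

It therefore suffices to bound $h_2-h_1$. We do so in the following slightly more general setting, which allows arbitrary inputs and randomized relays.

\smallskip
\noindent\textbf{Standing assumption.} $X^n$ is any random vector with $\E|X^n|^2\le nS$, the outputs $Y^n,Z^n$ are as above, and $I$ is a random variable with finitely many values such that $I-Z^n-(X^n,Y^n)$ is a Markov chain.

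\section{Preliminaries}\label{sec_pre}
\subsection{Notation}
Logarithms are natural and $|\cdot|$ is the Euclidean norm. In this section and in Section~\ref{sec_proof} we omit the superscript $n$. For random vectors in $\mathbb{R}^n$ put
\begin{align}
\langle U,V\rangle:=\frac1n\E[U\cdot V],\qquad \|U\|^2:=\langle U,U\rangle.
\end{align}
Let $m(\gamma):=\|X-\E[X|\sqrt\gamma X+G]\|^2$, where $G$ is standard Gaussian and independent of $X$. The function $m$ is nonincreasing, and comparison with a linear estimator shows that
\begin{align}
m(\gamma)\le\mu(\gamma):=\frac{S}{1+\gamma S}.
\label{e_lin}
\end{align}
We abbreviate
\begin{align}
\mu_1:=\mu(1)=\frac{S}{1+S},\qquad g:=h_2-h_1,\qquad h:=h_1-\frac1nH(I|Z).
\end{align}
Note that $g\ge0$ and $0\le h\le h_1$.

\subsection{The I--MMSE relation}
Let $U$ be a square-integrable random vector, let $T$ be arbitrary side information, and let $G$ be standard Gaussian and independent of $(U,T)$. Put $O_\gamma:=(T,\sqrt\gamma U+G)$. The I--MMSE relation \cite{GSV}, applied conditionally on $T$, states that
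\begin{align}
\frac{\mathrm{d}}{\mathrm{d}\gamma}I(U;O_\gamma|T)=\frac12\E\big|U-\E[U|O_\gamma]\big|^2 .
\end{align}
The right side is continuous in $\gamma$; see also \cite{GWSV}. Suppose that $G$ is independent of $(U,T,I)$. Then $I(I;O_\gamma|T)=I(U;O_\gamma|T)-I(U;O_\gamma|T,I)$, and two applications of the relation give the form that we need.

\begin{lem}[\cite{GSV}]\label{lem_immse}
With this notation,
\begin{align}
\frac{\mathrm{d}}{\mathrm{d}\gamma}H(I|O_\gamma)=-\frac12\E\big|\E[U|O_\gamma,I]-\E[U|O_\gamma]\big|^2 .
\end{align}
\end{lem}

\subsection{A two-parameter family of observations}
Let $W$ and $W'$ be independent standard Brownian motions in $\mathbb{R}^n$, independent of $X$, and put
\begin{align}
Z_s:=sX+W_s\quad(0\le s\le1),\qquad Y_t:=tX+W'_t\quad(t\ge0).
\end{align}
We realize the channel as $Z=Z_1$ and $Y=Y_1$, and generate $I$ from $Z_1$ with independent randomness. Let $\F_{s,t}$ be the $\sigma$-field generated by $(Z_r)_{r\le s}$ and $(Y_r)_{r\le t}$. The relay corresponds to the point $(s,t)=(1,0)$ and the destination to $(0,1)$. For $s<1$ define
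\begin{align}
\xi_s:=\frac{W_1-W_s}{1-s},\qquad u_s:=\E[\xi_s|X,I,Z_s].
\end{align}
The process $u_s$ is the F\"ollmer drift of the relay noise given $(X,I)$. At each point $(s,t)$ with $s<1$ define
\begin{align}
\Delta&:=\E[X|\F_{s,t},I]-\E[X|\F_{s,t}], & \bar u&:=\E[u_s|\F_{s,t},I],\\
\varepsilon&:=X-\E[X|\F_{s,t},I], & u^\perp&:=u_s-\bar u .
\end{align}
Thus $\Delta$ is the correction that the relay message makes to the estimate of $X$, and $\varepsilon$ is the error that remains. We write $\Delta(s,t)$, and similarly for the others, when the point has to be shown.

\begin{lem}\label{lem_path}
The following hold for $0\le s<1$ and $t\ge0$.
\begin{itemize}
\item[(a)] $\|\Delta\|^2+\|\varepsilon\|^2=m(s+t)$ and $\|\bar u\|^2+\|u^\perp\|^2=\|u_s\|^2$. Moreover,
\begin{align}
k:=\langle\Delta,\bar u\rangle=-\langle\varepsilon,u^\perp\rangle .
\label{e_k}
\end{align}
\item[(b)] $\|\bar u(s,t)\|$ is nondecreasing in $t$.
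\item[(c)] $\|\Delta(s,t)\|^2\le m(s+t)-m(1+t)$.
\item[(d)] $\int_0^1\|u_s\|^2\rmd s=2h$.
\item[(e)] If $t\colon[0,1]\to[0,\infty)$ is continuous and piecewise $C^1$, and $t(0)=1$, then
\begin{align}
2(g+h)=\int_0^1\Big(\|\Delta+\bar u\|^2+t'(s)\|\Delta\|^2\Big)\rmd s,
\label{e_path}
\end{align}
where the integrand is evaluated at $(s,t(s))$.
\end{itemize}
\end{lem}

\section{Main Results}\label{sec_main}
We begin with the explicit bound, which is strongest at small relay rates, and then turn to arbitrary rates.

\subsection{An explicit bound}
\begin{lem}\label{lem_main}
Under the standing assumption, for every $n$,
\begin{align}
h_2-h_1\le(2-\sqrt2)\sqrt{\frac{S}{1+S}\,h_1}.
\label{e_main}
\end{align}
In particular, for every input with a finite second moment,
\begin{align}
H(I|Y^n)\le H(I|X^n)+(2-\sqrt2)\sqrt{nH(I|X^n)}.
\end{align}
\end{lem}

As $h_1\to0$, the earlier inequalities take the form $h_2\le(c+o(1))\sqrt{h_1}$. The constant is $c=\sqrt2$ in \cite{WO}, $c=1$ in \cite{LO}, and $c=\sqrt{\mu_1/2}\approx0.707\sqrt{\mu_1}$ in \cite{WBO}. Lemma~\ref{lem_main} gives $c=(2-\sqrt2)\sqrt{\mu_1}\approx0.586\sqrt{\mu_1}$.

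\begin{cor}\label{cor_main}
For all $S>0$ and $C_0\ge0$, the capacity of the symmetric Gaussian primitive relay channel satisfies
\begin{align}
C(C_0)\le\frac12\ln(1+S)+\frac{2C_0}{1+\sqrt{1+4\kappa C_0}},\qquad
\kappa:=\frac{3+2\sqrt2}{2}\Big(1+\frac1S\Big).
\label{e_cap}
\end{align}
\end{cor}
\begin{proof}
Since $(2-\sqrt2)^{-2}=(3+2\sqrt2)/2$, Lemma~\ref{lem_main} says that $h_1\ge\kappa g^2$. Hence $g+\kappa g^2\le h_2\le C_0+o(1)$. The last term in \eqref{e_cap} is the nonnegative root of $x+\kappa x^2=C_0$, so Proposition~\ref{prop} gives the claim.
\end{proof}

Expanding \eqref{e_cap} gives \eqref{e_intro}. Table~\ref{tab} compares the three bounds numerically.

\begin{table}[ht]
\centering
\caption{Distance below the cutset bound, in nats, for $S=1$. Larger is better.}
\label{tab}
\begin{tabular}{c|ccc}
$C_0$ & Liu--\"Ozg\"ur \eqref{e_LO} & Wu--Barnes--\"Ozg\"ur \eqref{e_WBO} & Corollary~\ref{cor_main}\\ \hline
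$0.001$ & $1.00\times10^{-6}$ & $3.98\times10^{-6}$ & $5.76\times10^{-6}$\\
$0.01$ & $9.87\times10^{-5}$ & $3.85\times10^{-4}$ & $5.23\times10^{-4}$\\
$0.05$ & $2.34\times10^{-3}$ & $8.34\times10^{-3}$ & $9.54\times10^{-3}$
\end{tabular}
\end{table}

\begin{rem}\label{rem_range}
At every SNR, \eqref{e_cap} is strictly better than \eqref{e_WBO} for $0<C_0\le\mu_1/6$. Indeed, the inequalities $\ln(1+1/x)\ge2/(2x+1)$ and $\coth x\le1/x+x/3$ give
\begin{align}
\frac1{g^\star(C_0)}\le\coth C_0+\frac2{\mu_1}\le\frac1{C_0}+\frac2{\mu_1}+\frac{C_0}3 .
\end{align}
The last term $g_1$ of \eqref{e_cap} satisfies $1/g_1=1/C_0+\kappa g_1/C_0$. In the stated range $g_1/C_0>0.73$, so $\kappa g_1/C_0>2.12/\mu_1>2/\mu_1+C_0/3$.
\end{rem}

\subsection{A strict improvement at every relay rate}
For large $C_0$, the formula \eqref{e_cap} is weaker than \eqref{e_WBO}. A different path in the same family recovers \eqref{e_WBO} exactly and shows that it is never attained.

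\begin{lem}\label{lem_all}
For every $S>0$ and $C_0>0$ there is a number $\eta>0$, depending only on $S$ and $C_0$, such that under the standing assumption, for every $n$,
\begin{align}
h_2-h_1\le g^\star(C_0)-\eta+\max\{h_2-C_0,0\}.
\end{align}
\end{lem}

Together with Proposition~\ref{prop}, this gives our second capacity bound.

\begin{cor}\label{cor_all}
For all $S>0$ and $C_0>0$,
\begin{align}
C(C_0)<\frac12\ln(1+S)+\frac12\ln\left(1+\frac{S(e^{2C_0}-1)}{(1+S)e^{2C_0}-1}\right).
\end{align}
\end{cor}

Since $g^\star(C_0)\le\frac12\ln(2-e^{-2C_0})\le\frac12\ln(1+2C_0)$, Corollary~\ref{cor_all} also improves \eqref{e_LO} at every rate.

\section{Proofs}\label{sec_proof}
\subsection{Proof of Lemma~\ref{lem_path}}
\begin{proof}
The field $\F_{s,t}$ is generated by $(Z_s,Y_t)$ together with the bridges $(W_r-\frac rsW_s)_{r\le s}$ and $(W'_r-\frac rtW'_t)_{r\le t}$. These bridges are independent of $(X,Z,I,Z_s,Y_t)$. Hence, in conditional laws of $(X,Z,I)$, we may replace $\F_{s,t}$ by $(Z_s,Y_t)$. Since $W'$ is independent of $(X,W,I)$, we also have
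\begin{align}
u_s=\E[\xi_s|X,I,\F_{s,t}].
\label{e_u}
\end{align}
Finally, $\xi_s$ is centered and independent of $(X,\F_{s,t})$.

(a) The sum $Z_s+Y_t$ is a sufficient statistic of $\F_{s,t}$ for $X$, and it has SNR $s+t$. So $\Delta+\varepsilon=X-\E[X|\F_{s,t}]$ has squared norm $m(s+t)$. The vectors $\Delta$ and $\bar u$ are functions of $(\F_{s,t},I)$, while $\varepsilon$ and $u^\perp$ are orthogonal to all such functions. This gives the two norm identities. As $\Delta+\varepsilon$ is a function of $(X,\F_{s,t})$, \eqref{e_u} yields
\begin{align}
\langle\Delta,\bar u\rangle+\langle\varepsilon,u^\perp\rangle=\langle\Delta+\varepsilon,u_s\rangle=\langle\Delta+\varepsilon,\xi_s\rangle=0.
\end{align}

(b) The vector $u_s$ does not depend on $t$, and the fields $\F_{s,t}$ increase with $t$.

(c) Given $\F_{1,t}$, the message $I$ is independent of $X$. Therefore
\begin{align}
\|\varepsilon(s,t)\|^2\ge\big\|X-\E[X|\F_{1,t},I]\big\|^2=m(1+t),
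\end{align}
and the claim follows from (a).

(d) For $0<s<1$ we have $Z_s/s=Z+(W_s/s-W_1)$. The term in parentheses is Gaussian with variance $(1-s)/s$ per coordinate, and it is independent of $(X,Z,I,W')$. Thus $Z_s$ is an observation of $Z$ at SNR $s/(1-s)$, whose derivative in $s$ is $(1-s)^{-2}$. Also,
\begin{align}
Z=Z_s+(1-s)(X+\xi_s).
\label{e_Z}
\end{align}
Lemma~\ref{lem_immse} with $U=Z$ and $T=X$ now gives
\begin{align}
\frac{\mathrm{d}}{\mathrm{d}s}\,\frac1nH(I|X,Z_s)=-\frac12\|u_s\|^2 .
\end{align}
By martingale convergence, $H(I|X,Z_s)\to H(I|X,Z)=H(I|Z)$ as $s\uparrow1$. Integration proves (d).

(e) Let $\Phi(s,t):=\frac1n\big(H(I|\F_{s,t})-H(I|Z)\big)$, so that $\Phi(0,1)=g+h$. Apply Lemma~\ref{lem_immse} first with $(U,T)=(X,Z_s)$, and then with $(U,T)=(Z,Y_t)$, using \eqref{e_Z} and \eqref{e_u}. This gives
\begin{align}
\partial_t\Phi=-\tfrac12\|\Delta\|^2,\qquad \partial_s\Phi=-\tfrac12\|\Delta+\bar u\|^2 .
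\end{align}
Up to a continuous factor, each right side is a difference of two MMSEs. An MMSE is monotone and continuous in each of the two SNRs, and hence jointly continuous. So $\Phi$ is $C^1$ for $s<1$, and the chain rule applies along $(s,t(s))$. As $s\uparrow1$, we have $0\le\Phi(s,t(s))\le\Phi(s,0)\to0$ by martingale convergence. Integration gives \eqref{e_path}; the integral converges absolutely by (a) and (d).
\end{proof}

\subsection{Proof of Lemma~\ref{lem_main}}
\begin{proof}
We may assume that $g>0$. Fix $p>0$, to be chosen at the end.

\emph{The first path.} Take $t(s)=1-s$, along which the total SNR is always $1$. Evaluating the integrands on this path, define
\begin{align}
K:=\int_0^1k\rmd s,\qquad
\bar h:=\frac12\int_0^1\|\bar u\|^2\rmd s,\qquad
h^\perp:=\frac12\int_0^1\|u^\perp\|^2\rmd s .
\end{align}
Parts (a) and (d) of Lemma~\ref{lem_path} give $h=\bar h+h^\perp$, and part (e) gives
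\begin{align}
g+h=K+\bar h,\qquad\text{that is,}\qquad K=g+h^\perp .
\label{e_K}
\end{align}
For any $q>0$, the two expressions for $k$ in \eqref{e_k} imply
\begin{align}
2pk\le p^2\|\bar u\|^2+\|\Delta\|^2,\qquad 2qk\le q^2\|u^\perp\|^2+\|\varepsilon\|^2 .
\end{align}
Adding and integrating, with $\|\Delta\|^2+\|\varepsilon\|^2=m(1)$, we obtain
\begin{align}
2(p+q)K\le2p^2\bar h+2q^2h^\perp+m(1).
\label{e_first}
\end{align}

\emph{The second path.} Let $\lambda:=p/(1+p)$, and take $t(s)=\max\{1-s/\lambda,0\}$. Denote the vectors on this path by $\Delta_\lambda$ and $\bar u_\lambda$. Since $t(s)\le1-s$, Lemma~\ref{lem_path}(b) gives $\frac12\int_0^1\|\bar u_\lambda\|^2\rmd s\le\bar h$. By convexity of the squared norm,
\begin{align}
\|\Delta_\lambda+\bar u_\lambda\|^2\le\frac1\lambda\|\Delta_\lambda\|^2+\frac1{1-\lambda}\|\bar u_\lambda\|^2 .
\end{align}
Insert this into \eqref{e_path}. For $s<\lambda$ we have $t'(s)=-1/\lambda$, and the terms in $\|\Delta_\lambda\|^2$ cancel. Hence
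\begin{align}
g+h&\le\frac{\bar h}{1-\lambda}+\frac1{2\lambda}\int_\lambda^1\|\Delta(s,0)\|^2\rmd s\\
&\le\frac{\bar h}{1-\lambda}+\frac1{2\lambda}\int_\lambda^1\big(\mu(s)-m(1)\big)\rmd s\label{e_s1}\\
&\le(1+p)\bar h+\frac1{2p}\Big(\mu_1-m(1)+\frac{\mu_1^2}{2p}\Big),\label{e_s2}
\end{align}
where
\begin{itemize}
\item \eqref{e_s1} follows from Lemma~\ref{lem_path}(c) and \eqref{e_lin};
\item \eqref{e_s2} uses $\mu(s)-\mu_1=(1-s)\mu_1\mu(s)\le(1-s)\mu_1^2/\lambda$ for $s\in[\lambda,1]$, together with $(1-\lambda)/\lambda=1/p$.
\end{itemize}
By \eqref{e_K}, this is the same as
\begin{align}
2pK\le2p^2\bar h+\mu_1-m(1)+\frac{\mu_1^2}{2p}.
\label{e_second}
\end{align}

\emph{Combining the paths.} When \eqref{e_first} and \eqref{e_second} are added, $m(1)$ cancels. Substituting $K=g+h^\perp$ then gives
\begin{align}
2(2p+q)g\le4p^2\bar h+2(q^2-q-2p)h^\perp+\mu_1+\frac{\mu_1^2}{2p}.
\end{align}
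Choose $q=\sqrt2\,p+1$. Then $q^2-q-2p=2p^2-(2-\sqrt2)p\le2p^2$, and so
\begin{align}
2\big((2+\sqrt2)p+1\big)g\le4p^2h+\mu_1+\frac{\mu_1^2}{2p}.
\end{align}
Finally, choose $p=\mu_1/\big((2+\sqrt2)g\big)$. The inequality becomes
\begin{align}
4p^2h\ge\mu_1+\Big(2-\frac{2+\sqrt2}{2}\mu_1\Big)g\ge\mu_1,
\end{align}
because $\mu_1<1$. Thus $g^2\le4\mu_1h/(2+\sqrt2)^2=(2-\sqrt2)^2\mu_1h$, and $h\le h_1$ completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_all}}
\begin{proof}
We first write \eqref{e_WBO} as an identity with a nonnegative remainder, and then show that the remainder cannot be small.

\emph{The path.} Define the constants
\begin{align}
B:=\frac1{1-e^{-2C_0}},\qquad A:=B+\frac1S,\qquad r:=\mu_1AB,\qquad\beta:=\frac{r-B}{A+B}.
\end{align}
Since $B>1$ and $\mu_1A>1$, we have $r>B>1$ and $\beta>0$. Write $g^\star=g^\star(C_0)$. From the definition of $g^\star$ and the identity $AB-1/\mu_1=(A+1)(B-1)$,
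\begin{align}
2g^\star=\ln\frac{A+1}{A},\qquad \ln\frac r{r-1}=2(C_0-g^\star).
\label{e_const}
\end{align}
Use the path
\begin{align}
t(s):=\frac{r(1-s)}{r-s},\qquad\text{with total SNR}\qquad\gamma(s):=s+t(s)=1+\frac{s(1-s)}{r-s}\ge1,
\end{align}
and put
\begin{align}
x:=\frac{A+s}{r-s},\qquad y:=\frac{B-s}{r-s},\qquad w:=-t'(s)=\frac{r(r-1)}{(r-s)^2}.
\end{align}
These functions satisfy
\begin{align}
\beta x+(1+\beta)y=1,\qquad
\beta x^2-(1+\beta)y^2=w-1,\qquad
\mu(\gamma(s))=\frac{r-s}{(A+s)(B-s)}.
\label{e_ids}
\end{align}
The first identity is a direct expansion. By the first, the left side of the second equals $(1+x)(1-y)-1$, and $(r+A)(r-B)=r(r-1)$. The third follows from $1/\mu(\gamma)=\gamma+1/S$ and $AB=r(1+1/S)$.

\emph{The remainder.} By parts (a), (d) and (e) of Lemma~\ref{lem_path}, $2g-2\beta h=\int_0^1\Lambda\rmd s$, where
\begin{align}
\Lambda:=2k-(w-1)\|\Delta\|^2-\beta\|\bar u\|^2-(1+\beta)\|u^\perp\|^2 .
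\label{e_Lam}
\end{align}
Let $a(s):=(1+\beta)y^2$. Expanding the squares and using \eqref{e_k} and \eqref{e_ids}, we find
\begin{align}
\Lambda=a(s)\,m(\gamma(s))-\beta\|\bar u-x\Delta\|^2-(1+\beta)\|u^\perp+y\varepsilon\|^2\le a(s)\,m(\gamma(s)).
\label{e_L1}
\end{align}
Put
\begin{align}
b(s):=a(s)\,\mu(\gamma(s))=\frac{(1+\beta)(B-s)}{(r-s)(A+s)}=\frac1{A+s}-\frac\beta{r-s}.
\end{align}
Then $\Lambda\le b$ pointwise by \eqref{e_lin}, and $\int_0^1b\rmd s=2g^\star-2\beta(C_0-g^\star)$ by \eqref{e_const}. With $D:=\int_0^1(b-\Lambda)\rmd s\ge0$, we therefore have
\begin{align}
g-\beta h=g^\star-\beta(C_0-g^\star)-\frac D2 .
\end{align}
Since $h\le h_1=h_2-g$, it follows that
\begin{align}
g\le g^\star+\frac{\beta}{1+\beta}(h_2-C_0)-\frac{D}{2(1+\beta)}.
\label{e_rem}
\end{align}
Dropping $D$ recovers \eqref{e_WBO}.

\emph{A lower bound on $D$.} In \eqref{e_Lam}, use $2k\le\beta\|\bar u\|^2+\|\Delta\|^2/\beta$ and $w\ge0$. Then apply Lemma~\ref{lem_path}(c) and $m(\gamma(s))\le\mu_1$. This gives a second bound on $\Lambda$:
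\begin{align}
\Lambda\le\Big(1+\frac1\beta\Big)\|\Delta\|^2\le\Big(1+\frac1\beta\Big)\big(\mu_1-m(1+t(s))\big).
\label{e_L2}
\end{align}
Let $a_0$ and $b_0$ be the minima of $a$ and $b$ on $[0,1]$. Both are positive because $B>1$. Set $\delta:=b_0/(2+2/\beta)$, and choose $t_0>0$ so small that
\begin{align}
1+t_0<\max_s\gamma(s),\qquad \mu(1+2t_0)\ge\mu_1-\delta/2 .
\end{align}
The sets
\begin{align}
J_1:=\{s:1+t_0\le\gamma(s)\le1+2t_0\},\qquad J_2:=\{s:t(s)\le t_0\}
\end{align}
have positive Lebesgue measures $|J_1|$ and $|J_2|$. There are two cases.
\begin{itemize}
\item Suppose that $m(1+t_0)\le\mu_1-\delta$. On $J_1$, monotonicity gives $\mu(\gamma(s))-m(\gamma(s))\ge\delta/2$. By \eqref{e_L1}, $D\ge a_0\delta|J_1|/2$.
\item Suppose that $m(1+t_0)>\mu_1-\delta$. On $J_2$, \eqref{e_L2} gives $\Lambda\le(1+1/\beta)\delta=b_0/2$. Hence $D\ge b_0|J_2|/2$.
\end{itemize}
By \eqref{e_rem}, the lemma holds with
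\begin{align}
\eta:=\frac{\min\{a_0\delta|J_1|,\;b_0|J_2|\}}{4(1+\beta)},
\end{align}
which depends only on $S$ and $C_0$.
\end{proof}

\section{Discussion}\label{sec_dis}
The derivation of \eqref{e_rem} shows where the earlier bound loses. It uses parts (a), (d) and (e) of Lemma~\ref{lem_path}, but not part (c). Part (c) records that a message computed from $Z^n$ cannot improve an estimate of $X^n$ that already uses $Z^n$. Both of our improvements come from this fact, and part (b) is what allows the two paths in Lemma~\ref{lem_main} to share the single quantity $\bar h$.

We have not determined $C(C_0)$, nor the best constant in \eqref{e_main}, and we make no claim that $2-\sqrt2$ is optimal. The proof of Lemma~\ref{lem_main} uses two paths and involves the MMSE of the code only through $m(1)$. Paths that rise above unit SNR give further valid inequalities, and the best bound obtainable from all paths together is a natural next target. The number $\eta$ in Lemma~\ref{lem_all} is computable but has not been optimized, so outside the range of Remark~\ref{rem_range} the improvement that we establish may be numerically small. Finally, the argument relies on the I--MMSE relation and does not address the bounds of \cite{LO} for channels with bounded densities.

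\end{document}
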